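\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy cascade for the full dispersion KP equation]{Energy cascade for small solutions of the full dispersion KP equation with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that small solutions of the full dispersion Kadomtsev-Petviashvili equation with surface tension need not remain small. For every $s>\frac14$ there are smooth data, arbitrarily small in the energy space and in any prescribed Sobolev space, whose solutions become arbitrarily large in $H^s(\R^2)$ while their amplitude stays small. The exponent $\frac14$ is optimal. As a consequence, for generic Sobolev data the solution either blows up in finite time or is unbounded in $H^s$ for every $s>\frac14$, so that scattering fails generically, however small the data. The proof moves a wave packet up a long \emph{ladder of resonant triads}, using composite pulses and a correction of the errors at each step.
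\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the problem of small solutions}

The Kadomtsev-Petviashvili (KP) equations describe long water waves which travel mainly in one direction. Their symbol is singular at $\xi_1=0$, and it agrees with the dispersion relation of water waves only at low frequencies. Lannes \cite{La} proposed to keep the exact dispersion relation. This gives the full dispersion KP equation (FDKP)
\begin{equation}\label{FDKPeps}
\partial_tu+\big(1+\beta\epsilon|D^\epsilon|^2\big)^{\frac12}\Big(\frac{\tanh(\sqrt\epsilon|D^\epsilon|)}{\sqrt\epsilon|D^\epsilon|}\Big)^{\frac12}\Big(1+\epsilon\frac{D_2^2}{D_1^2}\Big)^{\frac12}\partial_{x_1}u+3\epsilon\,\partial_{x_1}(u^2)=0
\end{equation}
for a real function $u(t,x)$, $x\in\R^2$. Here $D=-i\nabla$, $D^\epsilon=(D_1,\sqrt\epsilon D_2)$, $\epsilon>0$ is the shallowness parameter and $\beta\ge0$ measures surface tension.

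Throughout this paper $\beta>0$ and $\epsilon>0$ are fixed and arbitrary. After a rescaling of $t$, $x_1$, $x_2$ and $u$, equation \eqref{FDKPeps} becomes
\begin{equation}\label{FDKP}
\partial_tu+i\omega(D)u+\partial_{x_1}(u^2)=0,
\end{equation}
where
\[
\omega(\xi)=\sgn(\xi_1)\,m(|\xi|),\qquad m(r)=\big(r(r^2+\beta^{-1})\tanh r\big)^{\frac12}.
\]
Smooth solutions conserve the $L^2$ norm and, when it is finite, the Hamiltonian
\begin{equation}\label{Ham}
\frac12\|u\|_E^2+\frac13\int_{\R^2}u^3\,dx,\qquad \|u\|_E^2=\int_{\R^2}\frac{m(|\xi|)}{|\xi_1|}|\hat u(\xi)|^2\,d\xi .
\end{equation}
We call $E$ the energy space. Since $m(r)\sim r^{3/2}$ for large $r$, it embeds in $H^{1/4}$.

The Cauchy problem is locally well-posed in $H^\sigma(\R^2)$ for $\sigma>2$, by the energy method; see Lannes and Saut \cite{LS}. For $\beta=1$, Pilod, Saut, Selberg and Tesfahun \cite{PSST} proved that frequency localised linear waves decay like $|t|^{-1}$, derived Strichartz estimates, and lowered the threshold to $\sigma>\frac74$. One of their stated aims was to prepare the study of the scattering of small solutions. For $\beta>\frac13$, the small solitary waves of Ehrnstr\"om and Groves \cite{EG} do not scatter, but they are long waves and their norms are constant in time. The basic question thus remains: \emph{do small smooth solutions stay small, and do they typically scatter?}

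For several related models the answer is positive without any spatial decay of the data. This was proved for KP-II in its critical space by Hadac, Herr and Koch \cite{HHK}, for a class of quadratic equations with a null structure by Fu and Tataru \cite{FT}, and for cubic quasilinear Schr\"odinger equations by Ifrim and Tataru \cite{IT}. Ifrim, Pineau and Tataru \cite{IPT} recently obtained global bounds for small non-localised gravity waves in deep water. Small localised gravity-capillary waves are global by the work of Deng, Ionescu, Pausader and Pusateri \cite{DIPP}. For KP-II, Chen \cite{Ch} proved scattering in $L^2$ for large localised data. He also showed that it can fail for small non-localised data, because of a slowly oscillating phase.

In the opposite direction, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} found solutions of the cubic Schr\"odinger equation on $\mathbb T^2$ which start small and become large in a Sobolev norm. Unbounded orbits exist on $\R\times\mathbb T^d$, $2\le d\le4$, see \cite{HPTV}, and they are generic for the cubic Szeg\H{o} equation \cite{GG}. See also \cite{GLPR} for the half-wave equation on the line, and \cite{LMMT} for water waves with constant vorticity. These results concern a compact direction or a weakly dispersive flow in one dimension. We know of no such result for an equation of KP type on the plane.

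\subsection{Statement of the results}

Our main theorem gives a negative answer to the question above, in every Sobolev norm which is not controlled by the Hamiltonian.

\begin{theorem}[Energy cascade from small data]\label{thm1}
Let $\beta>0$, $s>\frac14$, $N\in\mathbb N$ and $\delta,K>0$. There exist a real function $u_0$ with $\hat u_0\in C_c^\infty(\{\xi_1\ne0\})$ and a time $T>0$ such that the solution $u$ of \eqref{FDKP} with datum $u_0$ belongs to $C([0,T]:H^\infty(\R^2))$ and satisfies
\[
\|u_0\|_{H^N}+\|u_0\|_E\le\delta,\qquad \sup_{0\le t\le T}\|u(t)\|_{W^{N,\infty}}\le\delta,\qquad \|u(T)\|_{H^s}\ge K .
\]
\end{theorem}

\begin{remark}
The statement is false for $s\le\frac14$. Indeed, the conservation laws give
\[
\|u(t)\|_{H^{1/4}}^2\lesssim\|u(t)\|_E^2\lesssim\|u_0\|_E^2+\big(\|u_0\|_{L^\infty}+\|u(t)\|_{L^\infty}\big)\|u_0\|_{L^2}^2 .
\]
The range $s>\frac14$ contains the exponent $\frac12$, which is critical for the high frequency scaling of \eqref{FDKP}. The data contain only high frequencies, so that the phenomenon is unrelated to solitary waves and to the KP limit.
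\end{remark}

The instability is not special to the zero solution, and it determines the generic behaviour. We denote by $T^*$ the maximal forward time of existence.

\begin{theorem}[Generic solutions are unbounded]\label{thm2}
Let $\beta>0$ and $\sigma>2$, or $\beta=1$ and $\sigma>\frac74$. Let $\mathcal X$ be either $H^\sigma(\R^2)$ or $H^\sigma(\R^2)\cap E$.
\begin{enumerate}[(i)]
\item Let $u_0\in\mathcal X$ have a global forward solution, and let $\frac14<s\le\sigma$ and $K>0$. Every neighbourhood of $u_0$ in $\mathcal X$ contains a datum whose solution has $H^s$ norm larger than $K$ at some positive time.
\item For all $u_0$ in a dense $G_\delta$ subset of $\mathcal X$, either $T^*<\infty$, or
\[
\sup_{t\ge0}\|u(t)\|_{H^s}=\infty\qquad\text{for every }s\in(\tfrac14,\sigma].
\]
In both cases $\sup_{0\le t<T^*}\|u(t)\|_{H^\sigma}=\infty$.
\end{enumerate}
\end{theorem}

In particular, the data whose solutions scatter in $H^s$, for some $s>\frac14$, form a meagre subset of every ball of $\mathcal X$. Part (i) applies to every solitary wave in $\mathcal X$.

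\begin{remark}
We do not estimate the time $T$, and we do not decide which alternative in (ii) occurs. Our data are very spread out, so the theorems do not exclude scattering for data which are small in weighted spaces. The construction uses three-wave resonances, which do not exist when $\beta=0$. We make no claim about the water waves system, whose quadratic terms have a different structure.
\end{remark}

Let us describe the proof. A wave packet of frequency $\lambda$, the \emph{signal}, can absorb a resonant wave of frequency $\mu\ll\lambda$, the \emph{driver}. The signal then moves to a slightly higher frequency. Because of the derivative in the nonlinearity, a driver with squared $L^2$ norm of order $\mu\lambda^{-2}$ is enough to convert most of the signal. About $(\lambda/\mu)^{3/2}$ such steps double the frequency. Their total cost is $(\mu\lambda)^{-1/2}$, which is summable over dyadic $\lambda$. A small supply of drivers can therefore carry a signal to an arbitrarily high frequency $\Lambda$.

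The difficulty is that the number of steps is of order $\Lambda^{3/2}$. To reach the exponent $\frac14$, the signal must be strong enough to deplete each driver noticeably, and the resulting errors would destroy it long before the end. We deal with this in two ways. First, we shape the driver so that the conversion is exact to an arbitrarily high order, nonlinear effects included. The idea comes from composite pulses in magnetic resonance and quantum control \cite{Le,KLV}, and the recursion is the triple jump of Yoshida \cite{Yo}. Second, the conversion operator is Hilbert-Schmidt, so the error which survives a step is essentially of bounded rank. We cancel it by a second interaction with two tiny waves, which are placed in the initial datum. The errors then do not accumulate at all.

These arguments take place in the three-wave interaction system, written in characteristic coordinates as in Kaup \cite{Ka}. We return to \eqref{FDKP} by weakly nonlinear geometric optics, in the spirit of \cite{JMR,SW}, and by a Strichartz estimate. The deduction of generic unboundedness from instability by Baire's theorem follows Hani \cite{Ha}.

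\medskip
Section \ref{sec:3w} studies one step in the three-wave system. In Section \ref{sec:ladder} we build the ladder and arrange its steps in space-time. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. The appendix contains the facts about $m$ and the Strichartz estimate that we use.

\medskip
\noindent\textbf{Notation}. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on $\beta$, and other dependences are indicated where they occur. A norm without subscript is an $L^2$ norm. The Fourier transform is unitary, $\angles\xi=(1+|\xi|^2)^{1/2}$, and $d\wedge e=d_1e_2-d_2e_1$ for $d,e\in\R^2$.

We use the local theory in the following form, for $\sigma$ as in Theorem \ref{thm2}; see \cite{LS} and \cite[Theorem 1.3 and Section 4]{PSST}. Each $u_0\in H^\sigma$ has a unique maximal solution $u\in C([0,T^*):H^\sigma)$ with $\nabla u\in L^1_{loc}([0,T^*):L^\infty)$. If $T^*<\infty$, then $\|u(t)\|_{H^\sigma}\to\infty$ as $t\to T^*$. For $T<T^*$, the solutions with data near $u_0$ exist on $[0,T]$ and depend continuously on the data. If $u_0\in H^\infty$, then $u\in C([0,T^*):H^\infty)$.

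\section{Transfer of a wave in the three-wave system}\label{sec:3w}

In this section all functions are real. We consider, for $(X,Y,Z)\in\R^3$, the system
\begin{equation}\label{3w}
\partial_XA=-BQ,\qquad \partial_YB=AQ,\qquad \partial_ZQ=-AB .
\end{equation}
The \emph{incoming} and \emph{outgoing} data are
\[
A^\mp(Y,Z)=A|_{X=\mp\infty},\qquad B^\mp(X,Z)=B|_{Y=\mp\infty},\qquad Q^\mp(X,Y)=Q|_{Z=\mp\infty}.
\]
We fix a radial function $\Phi\in C_c^\infty(\R^2)$, supported in the unit disc, with $\|\Phi\|=1$.

\begin{proposition}[Collisions and transfer]\label{prop:step}
The following statements hold.
\begin{enumerate}[(i)]
\item Let $A^-,B^-,Q^-\in C^\infty_c(\R^2)$ be supported in $I^2$, where $I$ is a compact interval. Then \eqref{3w} has a smooth solution on $\R^3$ with these incoming data, and $A$, $B$, $Q$ are supported in $\{Y,Z\in I\}$, $\{X,Z\in I\}$, $\{X,Y\in I\}$ respectively. We call it the \emph{collision} of $(A^-,B^-,Q^-)$. Its outgoing data belong to $C_c^\infty(\R^2)$.
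\item For each integer $n\ge1$ there are $C_n,\nu_n>0$ with the following property. Let $0<\nu\le\nu_n$, $0<\varrho\le\nu^2$, and let $\varphi\in C_c^\infty(\R^2)$ satisfy
\[
\|\varphi-\varrho\Phi\|\le\nu^n\varrho .
\]
Then there are $Q_1,A_2,Q_2\in C_c^\infty(\R^2)$ with
\[
\|Q_1\|^2\le C_n\nu^{-1},\qquad \|A_2\|^2+\|Q_2\|^2\le\nu^n,
\]
such that, if $\varphi_1$ is the output $B^+$ of the collision of $(\varphi,0,Q_1)$ and $\varphi_2$ is the output $B^+$ of the collision of $(A_2,\varphi_1,Q_2)$, then
\[
\|\varphi_2-\varrho\Phi\|\le\nu^n\varrho .
\]
\end{enumerate}
\end{proposition}

The point of (ii) is that the output satisfies exactly the same bound as the input. The next four subsections contain the proof.

\subsection{Proof of Proposition \ref{prop:step} (i)}
With $\tau=X+Y+Z$ as time, \eqref{3w} is a semilinear system of transport equations. For $\tau<3\min I$ the functions $A^-,B^-,Q^-$, viewed on $\R^3$, have disjoint supports and solve the system. The local solution which continues them has the stated supports, because the Picard iteration preserves this property. It stays smooth as long as it is bounded.

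We have $\partial_XA^2+\partial_YB^2=0$ and $\partial_ZQ^2+\partial_YB^2=0$. Integrating over backward quadrants, at fixed $Z$ and at fixed $X$ respectively, we get
\begin{align}
\int_{-\infty}^YA^2\,dY'+\int_{-\infty}^XB^2\,dX'&=\int_{-\infty}^Y(A^-)^2\,dY'+\int_{-\infty}^X(B^-)^2\,dX',\label{MR1}\\
\int_{-\infty}^YQ^2\,dY'+\int_{-\infty}^ZB^2\,dZ'&=\int_{-\infty}^Y(Q^-)^2\,dY'+\int_{-\infty}^Z(B^-)^2\,dZ'.\label{MR2}
\end{align}
The right-hand sides are bounded. By the Cauchy-Schwarz inequality, $B=B^-+\int_{-\infty}^YAQ\,dY'$ is therefore bounded. The equations for $A$ and $Q$ are then linear with bounded coefficients, and Gronwall's lemma shows that the solution is global. The right-hand sides of \eqref{3w} are supported in $I^3$, which gives the last assertion. \qed

\subsection{Estimates in mixed norms}
Set
\[
\|f\|_X=\|f\|_{L^2_{Y,Z}L^\infty_X},\qquad \|f\|_{X'}=\|f\|_{L^2_{Y,Z}L^1_X},
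\]
and define $\|\cdot\|_Y$, $\|\cdot\|_{Y'}$, $\|\cdot\|_Z$, $\|\cdot\|_{Z'}$ in the same way. The Cauchy-Schwarz inequality in the integrated variable gives
\begin{equation}\label{LW}
\|BQ\|_{X'}\le\|B\|_Y\|Q\|_Z,\qquad \|AQ\|_{Y'}\le\|A\|_X\|Q\|_Z,\qquad \|AB\|_{Z'}\le\|A\|_X\|B\|_Y .
\end{equation}
For $Q_1\in C_c^\infty(\R^2)$ we also consider the linear system
\begin{equation}\label{lin}
\partial_XA=-Q_1(X,Y)B+f_A,\qquad \partial_YB=Q_1(X,Y)A+f_B .
\end{equation}
When $f_A=f_B=0$, the variable $Z$ is only a parameter. In that case, for $B^-=0$, we write $B^+=\cT A^-$. Thus $\cT$ is an operator on functions of one variable, applied for each $Z$.

\begin{lemma}\label{lem:mixed}
\begin{enumerate}[(a)]
\item Every collision satisfies
\[
\|A\|_X+\|B\|_Y\lesssim(1+\|Q^-\|+\|B^-\|)(\|A^-\|+\|B^-\|).
\]
\item Let $(A,B)$ be a Lipschitz solution of \eqref{lin}, with supports as in Proposition \ref{prop:step} (i), and with $f_A,f_B$ bounded and compactly supported. Then
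\[
\|A\|_X+\|B\|_Y\lesssim(1+\|Q_1\|)^2\big(\|A^-\|+\|B^-\|+\|f_A\|_{X'}+\|f_B\|_{Y'}\big).
\]
\item The operator $\cT$ has norm at most $1$ on $L^2(\R)$, and Hilbert-Schmidt norm at most $\|Q_1\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we fix $Z$, and take the $L^2$ norm in $Z$ at the end. Put
\[
\mathcal M=\|A\|_{L^\infty_XL^2_Y}+\|B\|_{L^\infty_YL^2_X},\qquad \mathcal M_*=\|A\|_{L^2_YL^\infty_X}+\|B\|_{L^2_XL^\infty_Y}.
\]
Let $\mathcal D$ be the sum of the norms, at this value of $Z$, of the incoming data $A^-,B^-$ and of the sources. Integrating the two equations and using the Cauchy-Schwarz inequality, we find
\begin{equation}\label{Mstar}
\mathcal M_*\le\mathcal D+\|Q\|_{L^2_{X,Y}}\mathcal M ,
\end{equation}
with $Q=Q_1$ in case (b). For a collision, \eqref{MR1} gives $\mathcal M\lesssim\mathcal D$, and \eqref{MR2} gives $\|Q\|_{L^2_{X,Y}}\le\|Q^-\|+\|B^-\|$. This proves (a). For \eqref{lin} we have $\partial_XA^2+\partial_YB^2=2Af_A+2Bf_B$, so that $\mathcal M^2\lesssim\mathcal D^2+\mathcal M_*\mathcal D$. With \eqref{Mstar} this gives $\mathcal M\lesssim(1+\|Q_1\|)\mathcal D$, and then (b).

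For (c), let $A^-=a(Y)$ and $B^-=0$. Identity \eqref{MR1} holds for the homogeneous linear system. It gives $\|\cT a\|\le\|a\|$ and $\|A(X,\cdot)\|\le\|a\|$. Since $\cT a(X)=\int Q_1A\,dY$, the linear form $a\mapsto\cT a(X)$ has norm at most $\|Q_1(X,\cdot)\|$. It remains to square and integrate in $X$.
\end{proof}

\subsection{Composite pulses}
We shall use a driver concentrated near the line $X+Y=0$. Introduce
\begin{equation}\label{px}
p=\frac{X+Y}\nu,\qquad x=\frac{Y-X}2,\qquad (A,B)=\varrho U,\qquad U=(a,b).
\end{equation}
Where $Q^-=\nu^{-1}q(p)$, we may eliminate $Q=Q^--\int_{-\infty}^ZAB\,dZ'$, and \eqref{3w} becomes
\begin{equation}\label{pulse}
\partial_pU=q(p)\sR U+\nu F(U).
\end{equation}
Here $\sR(a,b)=(-b,a)$ is the quarter turn, and
\[
F(U)=\tfrac12(\partial_xa,-\partial_xb)-\varrho^2\Big(\int_{-\infty}^Zab\,dZ'\Big)\sR U .
\]
The first term of $F$ separates the two waves, and the second one describes the depletion of the driver. A quarter turn reverses both of them:
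\begin{equation}\label{anti}
F(\sR U)=-\sR F(U).
\end{equation}

A \emph{pulse} consists of a length $\ell>0$ and a function $q\in C_c^\infty((0,\ell))$. Given $U(0)\in C_c^\infty(\R^2:\R^2)$, equation \eqref{pulse} has a unique solution in formal power series, $U=\sum_{i\ge0}\nu^iU_i(p)$. The $U_i$ are found recursively by solving linear ordinary differential equations. They are smooth, supported in the support of $U(0)$, and polynomial in $U(0)$ and in $\varrho^2$. We denote by $\Psi_q(\nu)$ the map $U(0)\mapsto U(\ell)$. It is a formal power series in $\nu$ whose coefficients are polynomial maps, and such series can be composed.

\begin{lemma}\label{lem:pulse}
For every $n\ge1$ there is a pulse, independent of $\varrho$, such that $\Psi_q(\nu)=\pm\sR+O(\nu^n)$.
\end{lemma}

\begin{proof}
Placing pulses one after the other composes their maps. For $c>0$, the pulse $c^{-1}q(p/c)$, of length $c\ell$, has the map $\Psi_q(c\nu)$. Reversing the variable $p$ shows that the pulse $-q(\ell-p)$ has the map $\Psi_q(-\nu)^{-1}$. Finally, \eqref{anti} gives
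\begin{equation}\label{conj}
\Psi_q(\nu)\circ\sR=\sR\circ\Psi_q(-\nu).
\end{equation}

For $n=1$ any pulse with $\int q=\frac\pi2$ will do. Suppose that
\[
\Psi_q(\nu)=\sR'\circ(\mathrm{Id}+\nu^nG)+O(\nu^{n+1}),\qquad \sR'=\pm\sR .
\]
By \eqref{conj}, $G\circ\sR=(-1)^n\sR\circ G$. Since $\sR^2=-\mathrm{Id}$, the map $G$ is odd, and the same relation holds for $\sR'$. Modulo $O(\nu^{n+1})$ we therefore have
\begin{align*}
\Psi_q(\nu)\circ\Psi_q(-c\nu)^{-1}\circ\Psi_q(\nu)&=\sR'\circ\big(\mathrm{Id}+(2-c^n)\nu^nG\big)&&\text{if $n$ is even},\\
\Psi_q(\nu)\circ\Psi_q(c\nu)\circ\Psi_q(\nu)&=-\sR'\circ\big(\mathrm{Id}+(2-c^n)\nu^nG\big)&&\text{if $n$ is odd}.
\end{align*}
Each left-hand side is the map of a pulse. The choice $c=2^{1/n}$ completes the induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step} (ii)}
In this subsection constants may depend on $n$, and $\nu$ is small. We set $f=\varphi-\varrho\Phi$ and $\mathcal E=\nu^n\varrho$, so that $\|f\|\le\mathcal E$.

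\smallskip
\noindent\textit{Step 1: an approximate collision.} Take a pulse from Lemma \ref{lem:pulse}, of order $n+2$. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[-1,1]$. In the variables \eqref{px}, set
\[
Q_1=\nu^{-1}q(p)\chi(x),\qquad\text{so that}\qquad \|Q_1\|^2\sim\nu^{-1}.
\]
Let $U^\sharp=\sum_{i\le n+1}\nu^iU_i$ be the truncated formal solution with $U(0)=(\Phi,0)$. It is supported in the unit disc of the $(x,Z)$ plane. It solves \eqref{pulse} up to an error $O(\nu^{n+2})$ in $L^\infty$, uniformly in $\varrho\le1$, and $U^\sharp(\ell)=(0,\pm\Phi)$ exactly. Define
\[
(A^\sharp,B^\sharp)=\begin{cases}(\varrho\Phi(Y,Z),0)&\text{if }p\le0,\\ \varrho U^\sharp&\text{if }0\le p\le\ell,\\ (0,\pm\varrho\Phi(X-\nu\ell/2,Z))&\text{if }p\ge\ell,\end{cases}
\qquad Q^\sharp=Q_1-\int_{-\infty}^ZA^\sharp B^\sharp\,dZ' .
\]
The functions $A^\sharp,B^\sharp$ are Lipschitz. Indeed $x=Y$ at $p=0$, $x=\nu\ell/2-X$ at $p=\ell$, and $\Phi$ is even in its first variable. Moreover $\|A^\sharp\|_X+\|B^\sharp\|_Y\lesssim\varrho$.

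The third equation of \eqref{3w} holds exactly. The first two hold exactly outside the strip $0\le p\le\ell$, where $Q^\sharp=0$. Inside the strip, whose width is $\nu\ell$, they hold up to $O(\varrho\nu^{n+1})$. The two residuals thus have norms $O(\nu^2\mathcal E)$ in $X'$ and $Y'$.

\smallskip
\noindent\textit{Step 2: the first collision.} Let $(A,B,Q)$ be the collision of $(\varphi,0,Q_1)$, and let
\[
\mathcal Z=\|A-A^\sharp\|_X+\|B-B^\sharp\|_Y<\infty .
\]
By Lemma \ref{lem:mixed} (a), $\|A\|_X+\|B\|_Y\lesssim\nu^{-1/2}\varrho$. Hence \eqref{LW} gives
\[
\|Q-Q_1\|_Z\lesssim\nu^{-1}\varrho^2,\qquad \|Q-Q^\sharp\|_Z\lesssim\nu^{-1/2}\varrho\,\mathcal Z .
\]
We have
\[
QB-Q^\sharp B^\sharp=Q_1(B-B^\sharp)+(Q-Q_1)(B-B^\sharp)+(Q-Q^\sharp)B^\sharp ,
\]
and likewise with $A$ in place of $B$. So $(A-A^\sharp,B-B^\sharp)$ solves \eqref{lin} with incoming data $(f,0)$ and
\[
\|f_A\|_{X'}+\|f_B\|_{Y'}\lesssim\nu^{-1}\varrho^2\mathcal Z+\nu^2\mathcal E\le\nu^3\mathcal Z+\nu^2\mathcal E .
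\]
Lemma \ref{lem:mixed} (b) gives $\mathcal Z\lesssim\nu^{-1}\mathcal E+\nu^2\mathcal Z$, and so $\mathcal Z\lesssim\nu^{-1}\mathcal E$. The sources are therefore $O(\nu^2\mathcal E)$. We subtract the solution of the homogeneous system with data $(f,0)$ and apply the lemma again. This yields
\[
\|\varphi_1\mp\varrho\Phi(\cdot-\nu\ell/2,\cdot)-\cT f\|\lesssim\nu\mathcal E .
\]

Let $M$ be the smallest integer with $M\ge100\|Q_1\|^2$, so that $M\sim\nu^{-1}$. By Lemma \ref{lem:mixed} (c), truncating the singular value decomposition of $\cT$ gives an operator $\cT_M$ of rank at most $M$, with $\|\cT_M\|\le1$ and $\|\cT-\cT_M\|\le\frac1{10}$. The function $\cT_Mf$ is a sum of at most $M$ products of a function of $X$ and a function of $Z$. We approximate each factor by a function in $C_c^\infty(\R)$.

The system \eqref{3w} is invariant under translations in $X$ and under $(B,Q)\mapsto(-B,-Q)$. Neither operation changes $A^-$. Applying them to $Q_1$, we can remove the shift and the sign above. We obtain
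\begin{equation}\label{afterfirst}
\|\varphi_1+g-\varrho\Phi\|\le\big(\tfrac15+C\nu\big)\mathcal E,\qquad g=\sum_{i\le M}f_i(X)g_i(Z),\qquad\|g\|\le2\mathcal E,
\end{equation}
where $f_i,g_i\in C_c^\infty(\R)$ and the $f_i$ may be taken orthonormal. Also $\|\varphi_1\|\le\|\varphi\|\le2\varrho$, by \eqref{MR1}.

\smallskip
\noindent\textit{Step 3: the correction.} Choose orthonormal functions $\chi_1,\dots,\chi_M\in C_c^\infty(\R)$. With $c^2=2\mathcal EM^{-1/2}$, set
\[
Q_2=c\sum_{i\le M}f_i(X)\chi_i(Y),\qquad A_2=c^{-1}\sum_{i\le M}\chi_i(Y)g_i(Z).
\]
Then $\int A_2Q_2\,dY=g$, and $\|A_2\|,\|Q_2\|\le\vartheta$, where
\[
\vartheta^2=2\mathcal EM^{1/2}\lesssim\nu^{-1/2}\mathcal E\le\nu^{n+3/2}.
\]
In particular $\|A_2\|^2+\|Q_2\|^2\le\nu^n$.

Let now $(A,B,Q)$ be the collision of $(A_2,\varphi_1,Q_2)$. Lemma \ref{lem:mixed} (a) gives $\|B\|_Y\lesssim\varrho+\vartheta\lesssim\nu$. By \eqref{LW},
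\[
\|A-A_2\|_X\lesssim\nu\|Q\|_Z,\qquad \|Q-Q_2\|_Z\lesssim\nu\|A\|_X .
\]
Thus $\|A\|_X,\|Q\|_Z\le2\vartheta$, and both differences are $O(\nu\vartheta)$. Since $\varphi_2=\varphi_1+\int AQ\,dY$, we conclude that
\[
\|\varphi_2-\varphi_1-g\|\le\|AQ-A_2Q_2\|_{Y'}\lesssim\nu\vartheta^2\lesssim\nu^{1/2}\mathcal E .
\]
Together with \eqref{afterfirst}, this gives $\|\varphi_2-\varrho\Phi\|\le\mathcal E$ for small $\nu$. \qed

\section{A ladder of resonant triads}\label{sec:ladder}

\subsection{The frequencies}
Let $\mu$ be large and let $\lambda_0\ge\mu^4$. The frequencies of the signal will zigzag along the $\xi_1$ axis:
\[
\xi^j=(\lambda_j,(-1)^j\mu),\qquad \eta^j=\xi^{j+1}-\xi^j=(\kappa_j,(-1)^{j+1}2\mu),\qquad j\ge0 .
\]
The $\eta^j$ are the frequencies of the drivers. We denote the group velocities by $v_j=\nabla\omega(\xi^j)$ and $\tilde v_j=\nabla\omega(\eta^j)$, and we put
\[
d_j=v_{j+1}-v_j,\qquad e_j^-=\tilde v_j-v_j,\qquad e_j^+=\tilde v_j-v_{j+1},\qquad \Delta_j=|d_j\wedge e_j^\pm| .
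\]

\begin{lemma}\label{lem:geom}
If $\mu$ is large enough, there is an increasing sequence $\lambda_j\to\infty$, starting from $\lambda_0$, with the following properties. The implicit constants depend only on $\beta$.
\begin{enumerate}[(i)]
\item $\omega(\xi^{j+1})=\omega(\xi^j)+\omega(\eta^j)$, $\ \kappa_j\sim\mu^{3/2}\lambda_j^{-1/2}$, $\ \kappa_j<1$, and $\Delta_j\sim\mu$.
\item For $(\zeta,\zeta')$ equal to any of
\[
(\xi^j,\xi^j),\quad(\eta^j,\eta^j),\quad(\xi^j,\xi^{j+1}),\quad(\xi^{j+1},\eta^j),\quad(\xi^j,-\eta^j),
\]
we have $\zeta_1+\zeta_1'>0$ and $\omega(\zeta+\zeta')\ne\omega(\zeta)+\omega(\zeta')$.
\item No two of the vectors $d_j$, $e_j^+$, $d_{j+1}$, $e_{j+1}^-$ are parallel. There is an inner product on $\R^2$ for which $d_j\perp e_j^+$ and $d_{j+1}\perp e_{j+1}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the asymptotics \eqref{masy}. Given $\lambda=\lambda_j\ge\mu^4$, the resonance condition for $\kappa=\kappa_j$ reads
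\[
m(|(\lambda+\kappa,\mu)|)-m(|(\lambda,\mu)|)=m(|(\kappa,2\mu)|).
\]
For $\kappa\in[0,1]$, the left side is $\sim\lambda^{1/2}\kappa$ and the right side is $\sim\mu^{3/2}$. So there is a solution $\kappa\sim\mu^{3/2}\lambda^{-1/2}$ in $(0,1)$. This lower bound on $\kappa_j$ forces $\lambda_j\to\infty$.

Recall that $\nabla\omega(\xi)=m'(|\xi|)\xi/|\xi|$ for $\xi_1>0$. The function $\partial_1\omega$ is even in $\xi_2$, and $\partial_1^2\omega\sim\lambda^{-1/2}$ near $\xi^j$. Thus, with $\varsigma=(-1)^{j+1}$,
\[
(d_j)_1\sim\kappa_j\lambda^{-1/2}\sim\mu^{3/2}\lambda^{-1},\quad \varsigma(d_j)_2\sim\mu\lambda^{-1/2},\quad -(e_j^\pm)_1\sim\lambda^{1/2},\quad \varsigma(e_j^\pm)_2\sim\mu^{1/2},
\]
all four quantities being positive. In particular $\Delta_j\sim\mu$, and (i) is proved.

For the first three pairs in (ii), the ratio $\omega(\zeta+\zeta')/(\omega(\zeta)+\omega(\zeta'))$ tends to $\sqrt2$ as $\mu\to\infty$. For the last two, (i) shows that $\omega(\zeta+\zeta')-\omega(\zeta)-\omega(\zeta')$ equals
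\[
\omega(\zeta+\eta^j)-2\omega(\zeta)+\omega(\zeta-\eta^j).
\]
This is positive, because the Hessian of $\omega$ is positive definite for $\xi_1>0$ and $|\xi|$ large.

For (iii) we may assume $\varsigma=1$, by reflection. The vectors $d_j,e_j^+,d_{j+1},e_{j+1}^-$ are then multiples of
\[
d=(\alpha_1,1),\qquad e=(1,-\alpha_2),\qquad d'=(-\alpha_3,1),\qquad e'=(1,\alpha_4),
\]
with $0<\alpha_i\ll1$. No two of them are parallel. Write $d'=a_1d+a_2e$ and $e'=b_1d+b_2e$. Then $a_1a_2b_1b_2$ has the sign of
\[
(d'\wedge e)(d\wedge d')(e'\wedge e)(d\wedge e')=(\alpha_2\alpha_3-1)(\alpha_1+\alpha_3)(-\alpha_2-\alpha_4)(\alpha_1\alpha_4-1),
\]
which is negative. We may therefore take the inner product with matrix $\operatorname{diag}(-a_2b_2/(a_1b_1),1)$ in the basis $(d,e)$.
\end{proof}

\subsection{The envelopes}
A \emph{wave} is a pair $(\zeta,\psi)$. It consists of a carrier frequency $\zeta$ with $\zeta_1>0$ and a complex envelope $\psi(\tau,y)$, $y\in\R^2$. Its \emph{action} at time $\tau$ is $\zeta_1^{-1}\|\psi(\tau)\|^2$. Three waves $a,b,q$ with carriers $\xi^j,\xi^{j+1},\eta^j$ interact through
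\begin{equation}\label{env}
\begin{aligned}
(\partial_\tau+v_j\cdot\nabla)\psi_a&=-2i\lambda_j\psi_b\overline{\psi_q},\\
(\partial_\tau+v_{j+1}\cdot\nabla)\psi_b&=-2i\lambda_{j+1}\psi_a\psi_q,\\
(\partial_\tau+\tilde v_j\cdot\nabla)\psi_q&=-2i\kappa_j\psi_b\overline{\psi_a}.
\end{aligned}
\end{equation}
The natural unit of action for this triad is
\begin{equation}\label{Nj}
\cN_j=\frac{\Delta_j}{4\lambda_j\lambda_{j+1}\kappa_j}\sim\mu^{-1/2}\lambda_j^{-3/2}.
\end{equation}

\begin{proposition}\label{prop:env}
Let $n,J\ge1$, $0<\nu\le\nu_n$ and $\cN=\nu^4\min_{j<J}\cN_j$. There exist $\tau_*>0$, a finite family of waves $(\zeta^\alpha,\psi_\alpha)$ with $\psi_\alpha\in C_c^\infty([0,\tau_*]\times\R^2)$, and a list of triples $(a,b,q)$ of these waves, with the following properties.
\begin{enumerate}[(i)]
\item The carriers of a listed triple are $\xi^j,\xi^{j+1},\eta^j$ for some $j<J$. Every wave belongs to a listed triple. Two distinct waves either have disjoint supports or belong to exactly one common listed triple.
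\item For each $\alpha$, the function $(\partial_\tau+\nabla\omega(\zeta^\alpha)\cdot\nabla)\psi_\alpha$ is the sum of the corresponding right-hand sides of \eqref{env}, over the listed triples which contain $\alpha$.
\item For every function $W\ge0$,
\[
\sum_\alpha W(\zeta^\alpha)\frac{\|\psi_\alpha(0)\|^2}{\zeta^\alpha_1}\le W(\xi^0)\cN+\sum_{j<J}\cN_j\Big((C_n+1)\nu^{-1}W(\eta^j)+\nu^nW(\xi^j)\Big).
\]
\item One of the waves has carrier $\xi^J$ and action at least $\cN/4$ at time $\tau_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\nu_n\le\frac12$.

\smallskip
\noindent\textit{Step 1: characteristic coordinates.} By Lemma \ref{lem:geom} (iii) we can choose Euclidean norms $|\cdot|_j$ on $\R^2$ such that
\[
d_j\perp e_j^-\ \text{ for }|\cdot|_j,\qquad d_j\perp e_j^+\ \text{ for }|\cdot|_{j+1},\qquad |e_j^+|_{j+1}=|e_j^-|_j .
\]
The last condition only fixes, inductively, the scale of $|\cdot|_{j+1}$. The vectors
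\[
\bn_j=(1,v_j),\qquad \bn_{j+1}=(1,v_{j+1}),\qquad \tilde\bn_j=(1,\tilde v_j)
\]
form a basis of $\R^{1+2}$, since $\Delta_j\ne0$. For the $j$-th triad, put
\[
c_1=|d_j|_{j+1}^{-1},\qquad c_2=|d_j|_j^{-1},\qquad c_3=|e_j^-|_j^{-1},\qquad \gamma=2(\lambda_j\lambda_{j+1}\kappa_j)^{1/2},
\]
and introduce $(\tau,y)=c_1X\bn_j+c_2Y\bn_{j+1}+c_3Z\tilde\bn_j$. The substitution
\[
\psi_a=\frac1\gamma\Big(\frac{\lambda_j}{c_2c_3}\Big)^{\frac12}A,\qquad \psi_b=\frac1\gamma\Big(\frac{\lambda_{j+1}}{c_1c_3}\Big)^{\frac12}B,\qquad \psi_q=\frac i\gamma\Big(\frac{\kappa_j}{c_1c_2}\Big)^{\frac12}Q
\]
turns real solutions of \eqref{3w} into solutions of \eqref{env}. Before and after a collision the three waves are free, that is, functions of $y-v\tau$, where $v$ is their group velocity. We have
\begin{equation}\label{frames}
y-v_j\tau=c_2Yd_j+c_3Ze_j^-,\qquad y-v_{j+1}\tau=-c_1Xd_j+c_3Ze_j^+ ,
\end{equation}
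and $y-\tilde v_j\tau=-c_1Xe_j^--c_2Ye_j^+$. Computing the Jacobians, we see that the actions of the free waves are $\cN_j\|A^\pm\|^2$, $\cN_j\|B^\pm\|^2$ and $\cN_j\|Q^\pm\|^2$.

\smallskip
\noindent\textit{Step 2: iteration.} By \eqref{frames},
\[
Y^2+Z^2=|y-v_j\tau|_j^2,\qquad X^2+Z^2=|y-v_{j+1}\tau|_{j+1}^2 .
\]
Consider a free wave with carrier $\xi^{j+1}$ which is described by $B^+$ in the $j$-th triad. In the next triad it is then described by $A^-=(\cN_j/\cN_{j+1})^{1/2}B^+\circ O_j$, where $O_j$ is an orthogonal matrix. Put $\varrho_j=(\cN/\cN_j)^{1/2}\le\nu^2$. Since $\Phi$ is radial,
\[
\|B^+-\varrho_j\Phi\|\le\nu^n\varrho_j\quad\Longrightarrow\quad\|A^--\varrho_{j+1}\Phi\|\le\nu^n\varrho_{j+1}.
\]
We can therefore start from $\varphi=\varrho_0\Phi$ and apply Proposition \ref{prop:step} (ii) for $j=0,\dots,J-1$. We obtain $2J$ collisions. Those with numbers $2j$ and $2j+1$ belong to the $j$-th triad. The final output has action at least $(1-\nu^n)^2\cN\ge\cN/4$.

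\smallskip
\noindent\textit{Step 3: general position.} We shall translate collision number $g$ to a point $z_g\in\R^{1+2}$, where
\[
z_{g+1}=z_g+T_g\bn_{j+1}\qquad\text{for }g\in\{2j,2j+1\},\qquad T_g>0 .
\]
For $g\in\{2j,2j+1\}$, let $L_g=z_g+\R\bn_j$ and $\tilde L_g=z_g+\R\tilde\bn_j$. Let also $L_{2J}=z_{2J}+\R\bn_J$. The three waves of collision $g$ travel along the lines $L_g$, $L_{2j+2}$ and $\tilde L_g$, which meet at $z_g$. We claim that, for generic $(T_g)$, every pair of lines which does not belong to such a triple is at a positive distance.

Take two lines with indices $g<g'$ and directions $\bn,\bn'$. Say $g\in\{2j,2j+1\}$, so that $\bn\in\{\bn_j,\tilde\bn_j\}$. The lines are at a positive distance if $z_{g'}-z_g\notin\operatorname{span}(\bn,\bn')$. This holds for $(T_g)$ outside a proper linear subspace, as soon as one of the segments between $z_g$ and $z_{g'}$ has its direction outside $\operatorname{span}(\bn,\bn')$. There are three cases.
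\begin{itemize}
\item If $g'=2j+1$, then $\operatorname{span}(\bn,\bn')\subset\operatorname{span}(\bn_j,\tilde\bn_j)$, which does not contain $\bn_{j+1}$.
\item If $g'=2j+2$, the second line is $\tilde L_{2j+2}$, since $L_{2j+2}$ belongs to the triple of collision $g$. If $\bn_{j+1}\in\operatorname{span}(\bn,\tilde\bn_{j+1})$, then $e_{j+1}^-$ is parallel to $d_j$ or to $e_j^+$.
\item If $g'\ge2j+3$, both $\bn_{j+1}$ and $\bn_{j+2}$ occur as directions of segments. If both lie in $\operatorname{span}(\bn,\bn')$, then $\bn\in\operatorname{span}(\bn_{j+1},\bn_{j+2})$. Hence $d_{j+1}$ is parallel to $d_j$ or to $e_j^+$.
\end{itemize}
Lemma \ref{lem:geom} (iii) excludes these parallelisms, and the claim follows.

\smallskip
\noindent\textit{Step 4: gluing.} By Proposition \ref{prop:step} (i), there is $R$, independent of the $T_g$, such that each wave of each collision is supported within distance $R$ of its line. Moreover, at distance more than $R$ from $z_g$, the waves of collision $g$ are free. Fix generic $T_g$ and multiply them by a common large factor. The $R$-neighbourhoods of two lines are then disjoint, unless the lines belong to one triple. In that case they meet only at a bounded distance from the corresponding $z_g$. The times of the points $z_g$ are as far apart as we wish.

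We attach one wave to each line. On $\tilde L_g$, on $L_{2j+1}$ and on $L_0$, it is the corresponding wave of the only collision on that line. On $L_{2j+2}$ it is successively the wave $b$ of collision $2j$, the wave $b$ of collision $2j+1$ and, if $j+1<J$, the wave $a$ of collision $2j+2$. Between two collisions the two definitions give the same free wave. This follows from Step 2, because a free wave is invariant under translations along its line.

Choose $z_0$ and $\tau_*$ so that all the collisions take place well inside $0<\tau<\tau_*$. Then (i) and (ii) hold. At time $0$ the only non-zero waves are the first signal, of action $\cN$, and the waves $Q_1,A_2,Q_2$ of each step. This gives (iii). The wave on $L_{2J}$ satisfies (iv).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

\subsection{The approximate solution}
Fix a family of waves as in Proposition \ref{prop:env}, and an integer $k\ge3$. In this subsection and the next one, constants may depend on this family and on $k$, but not on the small parameter $h>0$. For $0\le t\le\tau_*/h$, put
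\[
\theta_\alpha=\zeta^\alpha\cdot x-\omega(\zeta^\alpha)t,\qquad U^h=2h\re\sum_\alpha\psi_\alpha(ht,hx)e^{i\theta_\alpha}.
\]

\begin{lemma}\label{lem:app}
There is a real function $V^h$, smooth and compactly supported in $x$, such that, uniformly on $[0,\tau_*/h]$,
\[
\|V^h-U^h\|_{H^k}\lesssim h,\qquad \|V^h\|_{W^{k+1,\infty}}\lesssim h,\qquad \|\cR^h\|_{H^k}\lesssim h^2,
\]
where $\cR^h=\partial_tV^h+i\omega(D)V^h+\partial_{x_1}((V^h)^2)$.
\end{lemma}

\begin{proof}
For $F\in C_c^\infty(\R^2)$, the function $F(hx)e^{i\zeta\cdot x}$ has $H^k$ norm $O(h^{-1})$. If $\zeta_1\ne0$, the Taylor estimate \eqref{taylor} and Plancherel's theorem give
\begin{equation}\label{symb}
\omega(D)\big(F(hx)e^{i\zeta\cdot x}\big)=\big(\omega(\zeta)F-ih\nabla\omega(\zeta)\cdot\nabla F\big)(hx)\,e^{i\zeta\cdot x}+O_{H^k}(h).
\end{equation}
Hence
\[
(\partial_t+i\omega(D))U^h=2h^2\re\sum_\alpha\big[(\partial_\tau+\nabla\omega(\zeta^\alpha)\cdot\nabla)\psi_\alpha\big](ht,hx)\,e^{i\theta_\alpha}+O_{H^k}(h^2).
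\]

We now expand $(U^h)^2$. By Proposition \ref{prop:env} (i), it contains three kinds of terms.

The \emph{resonant} terms have the phases $\theta_a+\theta_q=\theta_b$, $\theta_b-\theta_q=\theta_a$ and $\theta_b-\theta_a=\theta_q$, or their opposites, for a listed triple. When $\partial_{x_1}$ falls on the exponential, they cancel the sum above, by Proposition \ref{prop:env} (ii). When it falls on the envelopes, the result is $O_{H^k}(h^2)$.

The \emph{mean} terms $2h^2|\psi_\alpha(ht,hx)|^2$ have an $x_1$ derivative which is $O_{H^k}(h^2)$.

All the other terms have the form $2h^2\re\big(F(ht,hx)e^{i(\zeta\cdot x-\Omega t)}\big)$, with $F$ smooth and compactly supported. By Lemma \ref{lem:geom} (ii), they satisfy $\zeta_1>0$ and $\omega(\zeta)\ne\Omega$. For each of them we add to $U^h$ the corrector
\[
-2h^2\re\Big(\frac{\zeta_1}{\omega(\zeta)-\Omega}F(ht,hx)e^{i(\zeta\cdot x-\Omega t)}\Big).
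\]
This defines $V^h$. By \eqref{symb}, each corrector cancels the corresponding term up to $O_{H^k}(h^2)$. The products which contain a corrector are also $O_{H^k}(h^2)$.
\end{proof}

Let $\chi_0\in C_c^\infty(\R^2)$ be equal to $1$ near the origin and supported in $\{|\xi|<\min_\alpha\zeta_1^\alpha\}$. Our initial datum is
\[
u_0^h=2h\re\sum_\alpha\chi_0(D-\zeta^\alpha)\big(\psi_\alpha(0,hx)e^{i\zeta^\alpha\cdot x}\big).
\]
Its Fourier transform belongs to $C_c^\infty(\{\xi_1\ne0\})$. Since the Fourier transforms of the envelopes decay rapidly, $\|u_0^h-U^h(0)\|_{H^k}\lesssim h$.

As $h\to0$, the Fourier transform of each packet concentrates at $\pm\zeta^\alpha$. Distinct waves with the same carrier have disjoint supports. Therefore
\begin{equation}\label{limits}
\begin{gathered}
\|u_0^h\|_{H^N}^2\to2\sum_\alpha\angles{\zeta^\alpha}^{2N}\|\psi_\alpha(0)\|^2,\qquad \|u_0^h\|_E^2\to2\sum_\alpha\frac{\omega(\zeta^\alpha)}{\zeta_1^\alpha}\|\psi_\alpha(0)\|^2,\\
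\|U^h(\tau_*/h)\|_{H^s}^2\to2\sum_\alpha\angles{\zeta^\alpha}^{2s}\|\psi_\alpha(\tau_*)\|^2 .
\end{gathered}
\end{equation}

\subsection{Stability}
Let $u$ be a smooth solution of \eqref{FDKP}, and let $V$ be a smooth real function which solves the equation up to a residual $\cR$. The difference $w=u-V$ satisfies
\begin{equation}\label{diff}
\partial_tw+i\omega(D)w=-\partial_{x_1}(2Vw+w^2)-\cR .
\end{equation}
The operator $i\omega(D)$ is skew-adjoint. The usual energy estimate for the Burgers equation thus gives
\begin{equation}\label{energy}
\frac d{dt}\|w\|_{H^k}\lesssim\big(\|V\|_{W^{k+1,\infty}}+\|\nabla w\|_{L^\infty}\big)\|w\|_{H^k}+\|\cR\|_{H^k}.
\end{equation}

\begin{lemma}\label{lem:stab}
For small $h$, the solution $u^h$ of \eqref{FDKP} with datum $u_0^h$ exists on $[0,\tau_*/h]$, and $\|u^h-U^h\|_{H^k}\lesssim h$ on this interval.
\end{lemma}

\begin{proof}
Take $V=V^h$, so that $\|w(0)\|_{H^k}\lesssim h$. Let $T'\le\tau_*/h$ be a time in the interval of existence such that
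\begin{equation}\label{boot}
\int_0^{T'}\|\nabla w\|_{L^\infty}\,dt\le1 .
\end{equation}
By \eqref{energy}, Lemma \ref{lem:app} and Gronwall's lemma, $\|w\|_{H^k}\lesssim h$ on $[0,T']$. The right-hand side of \eqref{diff} is then $O(h^2)$ in $H^2$, and so it is $O(h)$ in $L^1([0,T']:H^2)$. Duhamel's formula and Lemma \ref{lem:str} give $\|\nabla w\|_{L^4([0,T']:L^\infty)}\lesssim h$. Consequently
\[
\int_0^{T'}\|\nabla w\|_{L^\infty}\,dt\lesssim(\tau_*/h)^{3/4}h\lesssim h^{1/4}.
\]
For small $h$ this improves \eqref{boot}. A continuity argument and the blow-up criterion conclude the proof.
\end{proof}

\subsection{Choice of the parameters}
We may assume that $N\ge1$ and $s\le1$. Fix integers $n_0$ and $n$ such that
\[
n_0\ge4N(2N+1),\qquad n_0(2s-\tfrac12)>\tfrac32,\qquad n>4n_0(2N+2).
\]
The second condition is the only place where $s>\frac14$ is used. For large $\mu$, set
\[
\lambda_0=\mu^{4N},\qquad\Lambda=\mu^{n_0},\qquad\nu=\mu^{-1/4}.
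\]
Let $J$ be the first index with $\lambda_J\ge\Lambda$, and take the family given by Proposition \ref{prop:env}. In the following estimates the constants do not depend on $\mu$.

Since $\kappa_j=\lambda_{j+1}-\lambda_j<1$, sums of the form $\sum_j\kappa_j\lambda_j^{-a}$ are comparable to the corresponding integrals. Using \eqref{Nj} and $\mu^{3/2}\sim\kappa_j\lambda_j^{1/2}$, we get
\begin{equation}\label{sums}
\begin{gathered}
J\lesssim\Lambda^{3/2},\qquad \cN\sim\mu^{-3/2}\Lambda^{-3/2},\\
\sum_{j<J}\kappa_j\cN_j\lesssim(\mu\lambda_0)^{-1/2},\qquad \sum_{j<J}\mu^{3/2}\cN_j\lesssim\mu^{-1/2}\log\Lambda .
\end{gathered}
\end{equation}
We apply Proposition \ref{prop:env} (iii) with $W(\zeta)=\zeta_1\angles\zeta^{2N}+\omega(\zeta)$. We have $W(\xi^j)\lesssim\lambda_j^{2N+1}$ and $W(\eta^j)\lesssim\kappa_j\mu^{2N}+\mu^{3/2}$. Hence \eqref{limits} and \eqref{sums} give
\begin{align*}
\lim_{h\to0}\big(\|u_0^h\|_{H^N}^2+\|u_0^h\|_E^2\big)
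&\lesssim\lambda_0^{2N+1}\cN+\nu^{-1}\big(\mu^{2N}(\mu\lambda_0)^{-1/2}+\mu^{-1/2}\log\Lambda\big)+\nu^n\Lambda^{2N+2}\\
&\lesssim\mu^{-1/4}\log\mu .
\end{align*}
For the last term in the first line we used $\lambda_j\cN_j\lesssim1$. On the other hand, Proposition \ref{prop:env} (iv), \eqref{limits} and Lemma \ref{lem:stab} give
\[
\lim_{h\to0}\|u^h(\tau_*/h)\|_{H^s}^2\gtrsim\Lambda^{2s+1}\cN\sim\mu^{n_0(2s-\frac12)-\frac32}.
\]
We fix $\mu$ so large that the first limit is less than $\delta^2/4$ and the second one is larger than $K^2$. Lemma \ref{lem:stab} with $k=N+2$ also shows that $\|u^h(t)\|_{W^{N,\infty}}\lesssim h$ on $[0,\tau_*/h]$, with a constant depending on $\mu$. For $h$ small enough, $u_0=u_0^h$ and $T=\tau_*/h$ have all the required properties. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

\subsection{Distant solutions}
\begin{lemma}\label{lem:far}
Let $u^1,u^2\in C([0,T]:H^\infty)$ solve \eqref{FDKP}, and let $s\ge0$. For $a\in\R^2$ with $|a|$ large, the solution $u_a$ with datum $u^1(0)+u^2(0,\cdot-a)$ exists on $[0,T]$, and
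\[
\lim_{|a|\to\infty}\|u_a(T)\|_{H^s}^2=\|u^1(T)\|_{H^s}^2+\|u^2(T)\|_{H^s}^2 .
\]
\end{lemma}

\begin{proof}
Let $k\ge\max(3,s)$ be an integer, and let $V=u^1+u^2(\cdot,\cdot-a)$. This function is bounded in $W^{k+1,\infty}$, uniformly in $a$. Its residual is $2\partial_{x_1}\big(u^1\,u^2(\cdot,\cdot-a)\big)$. The two trajectories are compact in $H^{k+1}$, so the residual tends to $0$ in $C([0,T]:H^k)$ as $|a|\to\infty$. By \eqref{energy} and a continuity argument, $u_a$ exists on $[0,T]$ and $u_a-V\to0$ in $C([0,T]:H^k)$. Finally, $u^2(T,\cdot-a)$ tends weakly to $0$ in $H^s$.
\end{proof}

\subsection{Instability and genericity}
Let $u_0$, $s$ and $K$ be as in (i), and let $\delta>0$. Theorem \ref{thm1} provides a time $T$ and a smooth solution $u^2$ on $[0,T]$ with
\[
\|u^2(0)\|_{\mathcal X}<\delta,\qquad\|u^2(T)\|_{H^s}>K .
\]
The solution with datum $u_0$ is global, and $H^\infty\cap\mathcal X$ is dense in $\mathcal X$. By the local theory there is a smooth solution $u^1$ on $[0,T]$ with $\|u^1(0)-u_0\|_{\mathcal X}<\delta$. For large $|a|$, the solution $u_a$ of Lemma \ref{lem:far} then satisfies $\|u_a(0)-u_0\|_{\mathcal X}<2\delta$ and $\|u_a(T)\|_{H^s}>K$. This proves (i).

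Let $\mathcal B_{s,K}$ be the set of data in $\mathcal X$ for which $T^*=\infty$ and $\sup_{t\ge0}\|u(t)\|_{H^s}\le K$. By (i), any open ball which meets $\mathcal B_{s,K}$ contains a datum whose solution has $H^s$ norm larger than $K$ at some time. By continuous dependence, the same is true for all nearby data. So the ball contains a smaller ball disjoint from $\mathcal B_{s,K}$, and $\mathcal B_{s,K}$ is nowhere dense.

By Baire's theorem, the complement of the union of the closures of the sets $\mathcal B_{s,K}$, for rational $s\in(\frac14,\sigma]$ and integer $K$, is a dense $G_\delta$ set. Since the $H^s$ norm increases with $s$, its elements satisfy the alternative in (ii). The last assertion follows from the blow-up criterion. \qed

\section{Appendix}

We collect here the properties of the symbol which were used above. From
\[
m(r)=r^{3/2}(1+\beta^{-1}r^{-2})^{1/2}(\tanh r)^{1/2}
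\]
we obtain
\begin{equation}\label{masy}
m^{(i)}(r)=\Big(\frac d{dr}\Big)^ir^{3/2}\cdot\big(1+O(r^{-2})\big)\qquad\text{as }r\to\infty,\quad i=0,1,2 .
\end{equation}
For $\xi_1>0$ the eigenvalues of the Hessian of $\omega$ are $m''(|\xi|)$ and $m'(|\xi|)/|\xi|$. Both are $\sim|\xi|^{-1/2}$ for large $|\xi|$. The function $m(r)/r$ is smooth and positive near $r=0$, and $(m^2)'>0$ on $(0,\infty)$. Therefore
\begin{equation}\label{mglob}
m'(r)\sim\angles r^{1/2},\qquad r|m''(r)|\lesssim m'(r)\qquad\text{for all }r>0 .
\end{equation}
If $\zeta_1\ne0$, then $\omega$ is smooth near $\zeta$. Since $|\omega(\xi)|\lesssim\angles\xi^{3/2}$, it follows that
\begin{equation}\label{taylor}
|\omega(\zeta+\xi)-\omega(\zeta)-\xi\cdot\nabla\omega(\zeta)|\le C(\zeta)|\xi|^2\qquad\text{for all }\xi\in\R^2 .
\end{equation}

For $\beta=1$ the next estimate follows from \cite[Theorem 1.2]{PSST} and Bernstein's inequality. We include a proof for all $\beta>0$, since $m''$ may vanish when $\beta$ is small.

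\begin{lemma}\label{lem:str}
We have $\|e^{-it\omega(D)}f\|_{L^4_tL^\infty_x(\R^{1+2})}\lesssim\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
Splitting $\hat f$ according to the sign of $\xi_1$, it is enough to consider $e^{\mp itm(|D|)}$. Let $\rho\in C_c^\infty((0,\infty))$ and $\lambda>0$, and set
\[
K_\lambda(t,x)=\int_0^\infty\int_{S^1}e^{i(rx\cdot\theta-tm(r))}\rho(r/\lambda)\,r\,d\theta\,dr .
\]
We claim that $|K_\lambda(t,x)|\lesssim\lambda^{3/2}|t|^{-1/2}$. Let $c=\frac12\inf m'>0$. If $|x|\ge c|t|$, the angular integral is $O((r|x|)^{-1/2})$, which gives the claim. If $|x|\le c|t|$, the $r$ derivative of the phase has size at least $\frac12|t|m'(r)$. One integration by parts and \eqref{mglob} give $|K_\lambda|\lesssim\lambda^2\min(1,(\lambda|t|)^{-1})$, and the claim follows again.

Let $P_\lambda$ be the Littlewood-Paley projectors. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality now yield
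\[
\|e^{\mp itm(|D|)}P_\lambda f\|_{L^4_tL^\infty_x}\lesssim\lambda^{3/4}\|P_\lambda f\| .
\]
It remains to sum over $\lambda\in2^{\mathbb Z}$.
\end{proof}

\end{document}
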